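\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Cor]{Remark}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\renewcommand\Re{\operatorname{Re}} \renewcommand\Im{\operatorname{Im}}
\def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}} \def\B{{\mathbb B}}
\def\cH{{\mathcal H}} \def\cP{{\mathcal P}} \def\cR{{\mathcal R}}
\def\cZ{{\mathcal Z}}
\def\e{\varepsilon}
\def\mult{\operatorname{mult}}
\def\secref#1{\S\ref{#1}}

\begin{document}

\title{Eigenvalue multiplicities for balls of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\B$ be a geodesic ball of radius $R$ in the sphere or in
  hyperbolic space of dimension $d\ge2$. Write $N(\lambda)$ for the
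  number of angular momenta occurring in the Dirichlet eigenspace of
  $\B$ with eigenvalue $\lambda$. For a flat disc this number is one, by
  Siegel's proof of Bourget's hypothesis. On a curved ball it can be
  larger, and on a hemisphere it has order $\sqrt\lambda$. We prove that
  $N(\lambda)=O(\log^5\lambda)$ on every ball other than a hemisphere.
  We also prove that $N(\lambda)\le2$ on such a ball, unless $\lambda$
  and $\sin^2R$ (resp.\ $\sinh^2R$) are both totally real algebraic
  numbers.

  Two consequences follow. i) The growth exponent of the multiplicities
  as a function of $\lambda$ is $(d-1)/2$ for a hemisphere and $(d-2)/2$
  for every other ball. ii) On a spherical or hyperbolic disc of
  algebraic radius, no Dirichlet eigenvalue has multiplicity greater
  than four.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

We study the analog in constant curvature of Bourget's problem on the
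circular membrane: how many different angular momenta can share one
eigenvalue? We give two answers, stated in~\secref{sec:main}. The first
is a polylogarithmic bound, valid for all balls except the hemisphere
(Theorem~\ref{thm:polylog}). The second is the bound two, valid outside
an explicit arithmetic situation (Theorem~\ref{thm:real}).

Both are deduced from a three-term recurrence, which we set up
in~\secref{sec:rec}. After this the two proofs are independent.
Theorem~\ref{thm:real} is proved in~\secref{sec:real} using hyperbolic
polynomials. Theorem~\ref{thm:polylog} is proved
in~\secref{sec:phase}--\secref{sec:proof} by counting integer points
near a transcendental curve.

\subsection{Setup}

\subsubsection{The ball}

Fix $d\ge2$ and $\kappa=\pm1$. Let $\B$ be a ball of radius $R>0$ in the
complete simply connected $d$-dimensional space of curvature $\kappa$,
with $R<\pi$ if $\kappa=1$. Put $S(r):=\sin r$ if $\kappa=1$ and
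$S(r):=\sinh r$ if $\kappa=-1$, and put $T:=S'/S$. We write
\begin{equation}\label{eq:st}
  s:=S(R),\qquad t:=T(R),\qquad\text{so that}\quad t^2+\kappa=s^{-2}.
\end{equation}
The ball is a hemisphere exactly when $t=0$.

\subsubsection{Angular momenta}

Let $\cH_m$ be the space of spherical harmonics of degree $m$ on
$S^{d-1}$. Its dimension has order $m^{d-2}$ for $m\ge1$, and is at most
two when $d=2$. We say that $m$ \emph{occurs} in $\lambda$ if the problem
\begin{equation}
  -\nabla^2\phi=\lambda\phi\ \text{ in }\B,\qquad
  \phi=0\ \text{ on }\partial\B
\end{equation}
has a nonzero solution which is the product of a radial function and an
element of $\cH_m$. We denote the number of such $m$ by $N(\lambda)$. The
multiplicity $\mult(\lambda)$ is the sum of $\dim\cH_m$ over these $m$.

\subsubsection{Totally real numbers}

A complex number is \emph{totally real} if it is algebraic and all its
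conjugates over $\Q$ are real. Equivalently, its image under every field
automorphism of $\C$ is real.

\subsubsection{Asymptotic notation}

A \emph{constant} is a positive number depending only on $d,\kappa,R$.
The same dependence is allowed in the symbols $O(\cdot)$ and $\gg$, and
in the phrase ``$\lambda$ is large''.

\subsection{Statement of the main results}
\label{sec:main}

On a hemisphere the eigenvalues are $\ell(\ell+d-1)$ with $\ell\ge1$, and
$m$ occurs exactly when $\ell-m$ is positive and odd. Thus
$N(\lambda)=\lceil\ell/2\rceil$ there. Our first theorem shows that every
other ball behaves very differently.

\begin{Thm}\label{thm:polylog}
  Suppose that $\B$ is not a hemisphere. Then for $\lambda\ge2$,
  \begin{equation}
    N(\lambda)=O(\log^5\lambda).
  \end{equation}
\end{Thm}

Our second theorem restricts the radii and the eigenvalues at which three
angular momenta can meet.

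\begin{Thm}\label{thm:real}
  Suppose that $\B$ is not a hemisphere and that $N(\lambda)\ge3$. Then
  $s^2$ and $\lambda$ are both totally real.
\end{Thm}

\begin{Rem}\label{rem:crossing}
  Two angular momenta can meet. Take $d=2$, $\kappa=1$ and let
  $\lambda_{m,k}(R)$ be the $k$-th eigenvalue in which $m$ occurs. As
  $R\to0$ we have $R^2\lambda_{m,k}\to j_{m,k}^2$, where $j_{m,k}$ is the
  $k$-th positive zero of the Bessel function $J_m$. Now
  $j_{7,1}=11.08\ldots$ is smaller than $j_{0,4}=11.79\ldots$, whereas
  $\lambda_{7,1}(\pi/2)=72$ is larger than $\lambda_{0,4}(\pi/2)=56$.
  The two branches therefore cross at some $R\in(0,\pi/2)$.
\end{Rem}

\begin{Rem}
  We do not prove that $N(\lambda)$ is bounded when $s^2$ is totally
  real, for instance on spherical caps with $\cos R\in\Q$ or
  $R\in\pi\Q$. For the totally real eigenvalues of these balls
  Theorem~\ref{thm:polylog} is the best that we obtain. We know of no
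  example with $N(\lambda)\ge3$ apart from the hemisphere.
\end{Rem}

\subsection{Consequences for multiplicities}

Theorem~\ref{thm:polylog} determines the growth exponent of the
multiplicities for every ball.

\begin{Cor}
  If $\B$ is not a hemisphere then
  $\mult(\lambda)=O(\lambda^{(d-2)/2}\log^5\lambda)$ for $\lambda\ge2$.
  As $\lambda$ runs over the eigenvalues,
  \begin{equation}
    \limsup_{\lambda\to\infty}\frac{\log\mult(\lambda)}{\log\lambda}=
    \begin{cases}
      (d-1)/2 & \text{if $\B$ is a hemisphere,}\\
      (d-2)/2 & \text{otherwise.}
    \end{cases}
  \end{equation}
\end{Cor}
\begin{proof}
  If $m$ occurs in $\lambda$ then the Rayleigh quotient gives
  $\lambda\ge m^2/\max_{[0,R]}S^2$. With Theorem~\ref{thm:polylog} this
  proves the upper bound. Conversely, a fixed radial test function shows
  that each $m\ge1$ occurs in an eigenvalue of size $O(m^2)$. The case of
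  the hemisphere follows from the description of its spectrum above.
\end{proof}

In dimension two Theorem~\ref{thm:real} gives an absolute bound.

\begin{Cor}
  Let $d=2$ and suppose that $s^2$ is not totally real. Then every
  Dirichlet eigenvalue of $\B$ has multiplicity at most four. This holds
  in particular whenever $R$ is algebraic.
\end{Cor}

For the last assertion, note that $s^2$ is transcendental for algebraic
$R$ by the Hermite--Lindemann theorem.

\subsection{Comparison with other multiplicity bounds}

For the flat disc, Bourget \cite{bourget} conjectured that Bessel
functions of distinct non-negative integer orders have no common positive
zero. The recurrence for these functions forces such a zero to be
algebraic, and Siegel \cite{siegel} proved that the positive zeros are
transcendental (see \cite[\S15.28]{watson}). Lvovsky and Mangoubi
\cite{lm} combined a recurrence with the Siegel--Shidlovskii theory to
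bound the multiplicities of the clamped circular plate. On a curved ball
the Bessel functions become Legendre functions, with the eigenvalue
entering through the degree. The theory of $E$-functions does not apply
to these, and by Remark~\ref{rem:crossing} Bourget's statement is false.

There are two other sources of upper bounds.
\begin{enumerate}
\item The eigenvalue branches are analytic in $R$, so two distinct
  branches meet at only countably many radii. This controls a generic
  ball. It does not tell us whether a given radius is generic, or what
  happens at the others.
\item A multiplicity is bounded by the remainder in Weyl's law. This
  gives $O(\lambda^{(d-1)/2})$ in general \cite{seeley}, and
  $o(\lambda^{(d-1)/2})$ if the periodic billiard trajectories have
  measure zero \cite{ivrii}. The latter condition fails for caps larger
  than a hemisphere, since they contain an open set of great circles. For
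  suitable integrable systems lattice point methods save a power of
  $\lambda$, giving for instance $O(\lambda^{1/3})$ on generic convex
  surfaces of revolution \cite{cdv}.
\end{enumerate}
To our knowledge, no bound for $N(\lambda)$ smaller than every power of
$\lambda$ was previously known to hold for all non-hemispherical balls.

The closest precedents for our use of point counting are the work of
Mangoubi and Weller Kadets \cite{mwk} on common roots of Legendre
polynomials, and the work of Binyamini, Kiro, Kozma and Pila \cite{bkkp}
on Bessel zeros. The method goes back to Bombieri and Pila \cite{bp}.
Polylogarithmic counting theorems are known for Pfaffian sets \cite{bnz}
and for leaves of foliations over number fields \cite{foliations}. Our
curve comes from a difference equation and varies with $\lambda$, so we
prove the required estimate directly.

\subsection{Sketch of the proof}

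\subsubsection{The recurrence}

For fixed $\lambda$, the boundary values of the radial solutions satisfy
a three-term recurrence in $m$, and $N(\lambda)$ is the number of zeros
of this sequence. Any two zeros force a tridiagonal determinant to
vanish.

\subsubsection{Three angular momenta}

These determinants depend on $(s^2,\lambda)$ through a sequence of
numbers $c_j$, which moves monotonically along a line in $\C$. We show
that a determinant cannot vanish if its $c_j$ all lie strictly on one
side of the real axis. Three zeros give two determinants with disjoint
ranges of indices, and a line other than the real axis meets that axis at
most once. So the $c_j$ are real, and the same argument applies to all
their Galois conjugates.

\subsubsection{Counting integer points}

Put $L\approx\log\sqrt\lambda$. In the range where the recurrence
oscillates we construct a holomorphic phase $\psi$, which is extremely
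close to an integer at each zero. We cover this range by $O(L)$
intervals. On each of them the resulting integer points lie on one
algebraic curve $Q=0$ of degree $O(L)$.

It remains to show that $Q(m,\psi(m))$ cannot be very small at many
points, and for this we need a lower bound for its maximum. The bound
comes from monodromy. The phase has a logarithmic branch point away from
the oscillatory range, and a finite difference over $O(L)$ of its
branches isolates the leading coefficient of $Q$. The three circles
theorem then carries this information back to the real interval. On the
hemisphere the branch point merges with the turning point of the
recurrence and the argument breaks down, as it must.

\section{The recurrence and its determinants}
\label{sec:rec}

From now on $\B$ is not a hemisphere, so $t\neq0$.

\subsection{Separation of variables}

Set
\begin{equation}
  \alpha:=\frac{d-2}2,\qquad \Lambda:=\lambda+\kappa\alpha(\alpha+1),
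  \qquad b(z):=\Lambda-\kappa z(z+1).
\end{equation}
The radial equation for the angular momentum $m$ is
\begin{equation}
  -f''-(d-1)Tf'+m(m+d-2)S^{-2}f=\lambda f.
\end{equation}
Put $f=S^{-\alpha}Y$ and $\mu:=m+\alpha$. Since $T'=-S^{-2}$ and
$T^2=S^{-2}-\kappa$, the equation becomes
\begin{equation}\label{eq:radial}
  H_\mu Y=\Lambda Y,\qquad
  H_\mu:=-\partial_r^2-T\partial_r+\mu^2S^{-2}.
\end{equation}
Let $Y_\mu$ be the Frobenius solution of~\eqref{eq:radial} with leading
term $r^\mu/(2^\mu\Gamma(\mu+1))$ at $r=0$, and put
$y_\mu:=Y_\mu(R)\in\R$. Then $N(\lambda)=\#\cZ$, where
\begin{equation}
  \cZ:=\{\mu\in\alpha+\Z_{\ge0} : y_\mu=0\}.
\end{equation}
The following is the classical contiguous relation for Legendre
functions.

\begin{Lem}\label{lem:rec}
  For $\mu\in\alpha+\Z_{\ge1}$ we have $(y_{\mu-1},y_\mu)\neq(0,0)$ and
  \begin{equation}\label{eq:rec}
    y_{\mu-1}-2t\mu\,y_\mu+b(\mu)\,y_{\mu+1}=0.
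  \end{equation}
\end{Lem}
\begin{proof}
  Direct computation gives
  \begin{align}
    (\partial_r+(\mu+1)T)(-\partial_r+\mu T)&=H_\mu-\kappa\mu(\mu+1),\\
    (-\partial_r+\mu T)(\partial_r+(\mu+1)T)&=H_{\mu+1}-\kappa\mu(\mu+1).
  \end{align}
  Hence $(\partial_r+(\mu+1)T)Y_{\mu+1}$ solves~\eqref{eq:radial} for
  $\mu\ge\alpha$, and its leading term shows that it equals $Y_\mu$.
  Together with the second identity this gives, for $\mu\ge\alpha+1$,
  \begin{equation}
    Y_\mu'+\mu TY_\mu=Y_{\mu-1},\qquad
    -Y_\mu'+\mu TY_\mu=b(\mu)Y_{\mu+1}.
  \end{equation}
  Adding these at $r=R$ proves~\eqref{eq:rec}. If $y_{\mu-1}=y_\mu=0$
  then $Y_\mu(R)=Y'_\mu(R)=0$, which is impossible for a nonzero solution
  of~\eqref{eq:radial}.
\end{proof}

\subsection{Tridiagonal determinants}

Let $D(c_1,\ldots,c_n)$ be the determinant of a tridiagonal matrix of
size $n+1$ with ones on the diagonal, in which the $j$-th pair of
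opposite off-diagonal entries has product $c_j$. Writing
$D_k:=D(c_1,\ldots,c_k)$ we have
\begin{equation}\label{eq:continuant}
  D_{-1}=D_0=1,\qquad D_k=D_{k-1}-c_kD_{k-2}.
\end{equation}
For $j\in\alpha+\Z_{\ge1}$ put
\begin{equation}\label{eq:cj}
  c(j):=\frac{b(j)}{4t^2j(j+1)}
  =\frac\Lambda{4t^2}\cdot\frac1{j(j+1)}-\frac\kappa{4t^2}.
\end{equation}

\begin{Lem}\label{lem:block}
  If $\mu<\mu'$ belong to $\cZ$ then $\mu'\ge\mu+3$ and
  \begin{equation}
    D\big(c(\mu+1),\ldots,c(\mu'-2)\big)=0.
  \end{equation}
\end{Lem}
\begin{proof}
  By Lemma~\ref{lem:rec} we have $\mu'\ge\mu+2$, and
  $(y_{\mu+1},\ldots,y_{\mu'-1})$ is a nonzero solution of the square
  system formed by the equations~\eqref{eq:rec} with indices
  $\mu+1,\ldots,\mu'-1$. Dividing the equation of index $j$ by $-2tj$
  gives the stated determinant. For $\mu'=\mu+2$ it would equal one.
\end{proof}

We record two elementary facts about real arguments.

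\begin{Lem}\label{lem:sturm}
  Let $c_1,\ldots,c_n$ be real.
  \begin{enumerate}
  \item If all $c_j\le1/4$ then $D(c_1,\ldots,c_n)>0$.
  \item If all $c_j\in[0,c]$ and $D(c_1,\ldots,c_n)=0$ then
    $2\sqrt c\,\cos\frac\pi{n+2}\ge1$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  In the first case~\eqref{eq:continuant} gives $D_k/D_{k-1}\ge1/2$ by
  induction. In the second case $1$ is an eigenvalue of the symmetric
  tridiagonal matrix with zero diagonal and off-diagonal entries
  $\sqrt{c_j}$. Its spectral radius does not decrease when all these
  entries are raised to $\sqrt c$, and it then equals
  $2\sqrt c\cos\frac\pi{n+2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:real}}
\label{sec:real}

\subsection{Hyperbolicity}

For non-negative $c_j$ the next lemma is the familiar reality of the
spectrum of a Jacobi matrix. We need to allow one change of sign.

\begin{Lem}\label{lem:real-roots}
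  Let $c_1,\ldots,c_n$ be a monotone sequence of real numbers. Then the
  polynomial $w\mapsto D(wc_1,\ldots,wc_n)$ has no non-real zeros.
\end{Lem}
\begin{proof}
  Choose $k\in\{0,\ldots,n\}$ such that $c_1,\ldots,c_k$ have the same
  weak sign, and so do $c_{k+1},\ldots,c_n$. Let $J$ be the complex
  symmetric tridiagonal matrix with indices $0,\ldots,n$, zero diagonal
  and $J_{j-1,j}=\sqrt{c_j}$. Listing first the indices congruent to $k$
  modulo two, we have
  \begin{equation}
    J=\begin{pmatrix}0&P\\P^{\mathsf T}&0\end{pmatrix}.
  \end{equation}
  The column of $P$ with index $j$ has no nonzero entries other than
  $\sqrt{c_j}$ and $\sqrt{c_{j+1}}$. As $j\neq k$, this column is either
  real or purely imaginary. Hence $PP^{\mathsf T}$ is a real symmetric
  matrix. The claim follows from
  \begin{equation}
    D(wc_1,\ldots,wc_n)=\det(I-\sqrt w\,J)=\det(I-wPP^{\mathsf T}).
    \qedhere
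  \end{equation}
\end{proof}

A real homogeneous polynomial $\cP$ is called \emph{hyperbolic} with
respect to a real vector $e$ if $\cP(e)\neq0$ and, for every real vector
$x$, the polynomial $\tau\mapsto\cP(x+\tau e)$ has only real zeros. By a
theorem of G{\aa}rding \cite{garding}, $\cP$ is then hyperbolic with
respect to every vector in the connected component of $e$ in the real set
$\{\cP\neq0\}$.

\begin{Prop}\label{prop:stable}
  Let $\sigma_1>\cdots>\sigma_n$ be real, let $x_1,x_2\in\C$, and put
  $c_j:=x_1\sigma_j+x_2$. If the numbers $\Im c_j$ are all positive or
  all negative then $D(c_1,\ldots,c_n)\neq0$.
\end{Prop}
\begin{proof}
  Regard the $c_j$ as linear forms in $x_1,x_2$, and consider the
  homogeneous polynomial
  \begin{equation}
    \cP(x_0,x_1,x_2):=x_0^n\,D(c_1/x_0,\ldots,c_n/x_0).
  \end{equation}
  By Lemma~\ref{lem:real-roots} it is hyperbolic with respect to
  $(1,0,0)$. The set
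  \begin{equation}
    \{x\in\R^3 : x_0>0,\ c_j\le0\text{ for all }j\}
  \end{equation}
  is convex and contains $(1,0,0)$, and $\cP$ is positive on it by
  Lemma~\ref{lem:sturm}. So $\cP$ is hyperbolic with respect to each of
  its points. In particular $\cP$ does not vanish at a complex vector
  whose imaginary part belongs to this set.

  It follows that for $\e>0$ the function $\cP(1+i\e,x_1,x_2)$ has no
  zeros in the convex open set
  $\{(x_1,x_2)\in\C^2:\Im c_j<0\text{ for all }j\}$. Its limit as
  $\e\to0$ is a polynomial with constant term one. By Hurwitz's theorem
  the limit has no zeros in this set either. The other sign follows by
  complex conjugation.
\end{proof}

\subsection{Finishing the proof}

The following argument parallels the reality of the eigenvalues in
two-parameter Sturm--Liouville problems (see \cite{atkinson}).

Suppose that $\mu_1<\mu_2<\mu_3$ belong to $\cZ$. By
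Lemma~\ref{lem:block} and~\eqref{eq:cj}, the point
\begin{equation}\label{eq:point}
  (x_1,x_2)=\Big(\frac\Lambda{4t^2},-\frac\kappa{4t^2}\Big)
\end{equation}
satisfies two equations $D=0$. The arguments of $D$ are the numbers
$x_1/(j(j+1))+x_2$, where $j\in\alpha+\Z$ runs over
\begin{equation}\label{eq:intervals}
  [\mu_1+1,\mu_2-2]\qquad\text{and}\qquad[\mu_2+1,\mu_3-2]
\end{equation}
respectively. Both equations have rational coefficients, so they also
hold at the image $(x_1',x_2')$ of~\eqref{eq:point} under any
automorphism of $\C$.

Suppose that $(x_1',x_2')\notin\R^2$. Then the function
$j\mapsto\Im x_1'/(j(j+1))+\Im x_2'$ has at most one zero on
$(0,\infty)$. It therefore has a constant strict sign on one of the
disjoint intervals~\eqref{eq:intervals}, contrary to
Proposition~\ref{prop:stable}. We conclude that both coordinates
of~\eqref{eq:point} are totally real. Hence so are $t^2$ and $\Lambda$,
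and therefore also $s^2=1/(t^2+\kappa)$ and $\lambda$. \qed

\section{A holomorphic phase}
\label{sec:phase}

In this section we construct a WKB approximation for~\eqref{eq:rec}.
Expansions of this kind are classical, see e.g.\ \cite{costin}. We need
the order of the expansion to grow with $\lambda$, and we need it on a
complex domain. We obtain both by iterating on slowly shrinking domains,
as in Neishtadt's averaging method \cite{neishtadt}.

\subsection{Coordinates and domains}
\label{sec:domains}

For the rest of the paper $\lambda$ is large, and
\begin{equation}
  X:=\sqrt\Lambda,\qquad L:=\log X,\qquad M:=sX.
\end{equation}
We will use only that the $y_\mu$ are real and satisfy
Lemma~\ref{lem:rec}. Multiplying $y_\mu$ by $(-1)^{\mu-\alpha}$ reverses
the sign of $t$, so we may assume $t>0$.

Let $K$ be an integer with $L^4\le K\le L^6$, to be chosen
in~\secref{sec:finish}. All constants below, and the threshold for
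$\lambda$, are uniform for $K$ in this range. Define $\eta>0$ by
\begin{equation}\label{eq:eta}
  X\eta^3=AK,
\end{equation}
where $A\ge1$ is a constant to be fixed in
Proposition~\ref{prop:riccati}. Note that $\eta\ge X^{-1/3}$ and that
$\eta\to0$ as $\lambda\to\infty$.

We treat the index $\mu$ as a complex variable $z$, and use the
coordinate $\omega$ given by
\begin{equation}
  z=M\cos\omega.
\end{equation}
A real $z\in[0,M]$ is always identified with
$\omega=\arccos(z/M)\in[0,\pi/2]$. The turning point of the recurrence is
$\omega=0$.

Put $\gamma:=st$ and
\begin{equation}
  h(\omega):=\gamma\cos\omega+i\sin\omega.
\end{equation}
By~\eqref{eq:st} we have $\gamma^2=1-\kappa s^2$, so $\gamma>0$ and
$\gamma\neq1$. The zeros of $h$ are the solutions of
$e^{2i\omega}=(1-\gamma)/(1+\gamma)$. They are simple and form a set
$\omega_*+\pi\Z$, where
\begin{equation}
  \Re\omega_*\in\{0,\pi/2\},\qquad \beta:=\Im\omega_*>0.
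\end{equation}
For $0\le\theta\le1$ let
\begin{equation}
  \Omega_\theta:=\{\omega : |\Re\omega|<2+\theta,\ \
  |\Im\omega|<\beta+1+\theta,\ \ |\omega|>(2-\theta)\eta\}.
\end{equation}

We have $|\sin\omega|\gg\eta$ on $\Omega_1$. So the vector field
$\partial:=d/dz=-(M\sin\omega)^{-1}d/d\omega$ has speed at most
$C_0/(X\eta)$ there, for a constant $C_0$ independent of $A$. We write
$f(z+\tau)$ for the composition of a function $f$ of $\omega$ with the
flow of $\partial$ at complex time $\tau$, and put
$\Delta f:=f(z+1)-f(z)$.

Let $0\le\theta<\theta'=\theta+1/(2K)\le1$. The disc of radius
$\eta/(2K)$ around any point of $\Omega_\theta$ lies in
$\Omega_{\theta'}$. By~\eqref{eq:eta}, the flow starting at this point
therefore remains in $\Omega_{\theta'}$ for $|\tau|<A/(2C_0\eta)$. For
$f$ holomorphic on $\Omega_{\theta'}$ the Schwarz lemma gives
\begin{equation}\label{eq:shift}
  \sup_{\Omega_\theta}|\Delta f|\le
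  \frac{4C_0\eta}A\,\sup_{\Omega_{\theta'}}|f|.
\end{equation}

\subsection{The Riccati equation}

The ratio $\rho(\mu)=y_{\mu-1}/y_\mu$ of a solution of~\eqref{eq:rec}
satisfies $\rho(\mu+1)(2t\mu-\rho(\mu))=b(\mu)$. We first solve this
equation approximately.

\begin{Prop}\label{prop:riccati}
  For a suitable constant $A$ there is a holomorphic function $\rho$ on
  $\Omega_{1/2}$ such that
  \begin{equation}\label{eq:rho}
    \rho=Xh+O(X\eta/K),\qquad
    \rho(-\bar\omega)=\overline{\rho(\omega)},
  \end{equation}
  and such that on $\Omega_0$,
  \begin{equation}\label{eq:riccati}
    |\rho(z+1)(2tz-\rho(z))-b(z)|\le X^22^{-K}.
  \end{equation}
\end{Prop}
\begin{proof}
  Write $\rho=tz+u$ and put
  \begin{equation}
    u_0:=iX\sin\omega,\qquad E(u):=\kappa z+(t+\Delta u)(tz-u).
  \end{equation}
  Then $tz+u_0=Xh$ and $u_0^2=(t^2+\kappa)z^2-X^2$. Hence
  \begin{equation}\label{eq:residual}
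    \rho(z+1)(2tz-\rho(z))-b(z)=u_0^2+E(u)-u^2.
  \end{equation}

  Let $\|\cdot\|_j$ denote the supremum norm on $\Omega_{1-j/(2K)}$. The
  constants $c_1,C_1,C_2$ below do not depend on $A$. On $\Omega_1$ we
  have $|u_0|\ge c_1X\eta$ and $\partial u_0=O(1/\eta)$, so
  \begin{equation}
    \|E(u_0)\|_1\le C_1X/\eta.
  \end{equation}
  Suppose that $\|u-u_0\|_j\le X$ and $\|v-u_0\|_j\le X$. From
  \begin{equation}
    E(u)-E(v)=(tz-u)\,\Delta(u-v)-(t+\Delta v)(u-v)
  \end{equation}
  and~\eqref{eq:shift} we get, for large $\lambda$,
  \begin{equation}\label{eq:lipschitz}
    \|E(u)-E(v)\|_{j+1}\le C_2\frac{X\eta}A\,\|u-v\|_j.
  \end{equation}
  Fix $A:=\max(1,2C_2/c_1)$.

  Put $e_{-1}:=0$ and define recursively, using the principal square
  root,
  \begin{equation}
    e_j:=E(u_j),\qquad u_{j+1}:=u_0\sqrt{1+e_j/u_0^2}.
  \end{equation}
  We claim that for $0\le j\le K$ these functions are holomorphic on
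  $\Omega_{1-(j+1)/(2K)}$, and that
  \begin{equation}\label{eq:contraction}
    \|e_j-e_{j-1}\|_{j+1}\le2^{-j}C_1X/\eta.
  \end{equation}
  The estimate holds for $j=0$. If it holds up to $j$ then
  $|e_j|\le2C_1X/\eta$, and by~\eqref{eq:eta} we have
  $|e_j/u_0^2|\le2C_1/(c_1^2AK)\le1/2$. So $u_{j+1}$ is defined. Since
  $\sqrt{1+x}$ is $1$-Lipschitz on $|x|\le1/2$, we also have
  \begin{equation}\label{eq:uj}
    |u_{j+1}-u_0|\le\frac{2C_1}{c_1\eta^2}=O(X\eta/K),\qquad
    |u_{j+1}-u_j|\le\frac{|e_j-e_{j-1}|}{c_1X\eta}.
  \end{equation}
  Now~\eqref{eq:lipschitz} gives~\eqref{eq:contraction} for $j+1$.

  Take $u:=u_K$. The right hand side of~\eqref{eq:residual} equals
  $e_K-e_{K-1}$, which proves~\eqref{eq:riccati}. The estimate
  in~\eqref{eq:rho} follows from~\eqref{eq:uj}. The symmetry holds for
  $z$ and $u_0$, and each step of the recursion preserves it.
\end{proof}

\subsection{The phase and its monodromy}

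We fix some data near $\omega_*$, all independent of $\lambda$. Since
$\sin\omega_*\neq0$, the function $z/X=s\cos\omega$ is a local coordinate
there. Choose a neighborhood $W$ of $\omega_*$ which it maps
biholomorphically onto a disc of some radius $3\e_0$ around
$s\cos\omega_*$. We take $W$ so small that its closure lies in
\begin{equation}
  \{|\Re\omega|<2,\ \ \beta/2<\Im\omega<\beta+1\}
\end{equation}
and contains no other zero of $h$. Choose $\omega_1\in W$ and
$\beta'\in\R$ with
\begin{equation}
  |s\cos\omega_1-s\cos\omega_*|<\e_0/10,\qquad
  \Im\omega_1<\beta'<\beta.
\end{equation}
Finally put
\begin{align}
  U&:=\Omega_0\cap\{|\Im\omega|<\beta'\},\\
  \cR&:=\{\xi\in\C : -L/2<\Re\xi<\log\e_0,\ \ |\Im\xi|<200L\},\\
  \cZ_0&:=\cZ\cap[\alpha+1,\,M\cos8\eta].
\end{align}

\begin{Prop}\label{prop:phase}
  There is a holomorphic function $\psi$ on $U$, bounded by $X^2$, with
  the following properties.
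  \begin{enumerate}
  \item For every $\mu\in\cZ_0$, the value of $\psi$ at $z=\mu$ is within
    $X^32^{-K}$ of an integer.
  \item There is $z_0=O(X)$ such that the relation $z=z_0+Xe^\xi$
    identifies a disc of constant radius around some $\xi_0=O(1)$ with a
    neighborhood of $\omega_1$ in $U$. Here $\xi_0$ corresponds to
    $\omega_1$, $\Re\xi_0<\log\e_0-2$, and $d\omega/d\xi=O(1)$.
  \item As a function of $\xi$, $\psi$ extends from this disc to a
    holomorphic function on $\cR$, bounded by $X^2$. Whenever $\xi$ and
    $\xi+2\pi i$ lie in $\cR$,
    \begin{equation}\label{eq:monodromy}
      \psi(\xi+2\pi i)=\psi(\xi)+z-z_0+\tfrac12.
    \end{equation}
  \end{enumerate}
\end{Prop}
\begin{proof}
  \emph{Construction.} On the strip $|\Im\omega|<\beta$ the function
  $h(\omega)/h(-\omega)$ has an odd holomorphic logarithm.
  By~\eqref{eq:rho} there is therefore an odd holomorphic branch
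  \begin{equation}
    g(\omega):=\frac1{2\pi i}\log\frac{\rho(\omega)}{\rho(-\omega)}=O(1)
  \end{equation}
  on $\Omega_{1/2}\cap\{|\Im\omega|<(\beta+\beta')/2\}$. It is real for
  real $\omega$. For $|\tau|\le3K$ the flow of $\partial$ moves a point
  of $U$ by $O(K/(X\eta))=O(\eta^2)$, so it stays in the domain of $g$.
  By the Cauchy estimates we have on $U$
  \begin{equation}\label{eq:derivatives}
    \partial^kg=O\big(k!\,(2K)^{-k}\big)=O(2^{-k}),\qquad 1\le k\le K.
  \end{equation}

  The domain $U$ is a rectangle with a disc around the origin removed.
  The function $g(\omega)\sin\omega$ is even, so the form $g\,dz$ has no
  period around this disc. It therefore has a single-valued primitive $G$
  on $U$. With $B_k$ the Bernoulli numbers, put
  \begin{equation}\label{eq:psi}
    \psi:=G+\frac g2+\sum_{k=2}^K\frac{B_k}{k!}\,\partial^{k-1}g.
  \end{equation}
  We choose the constant in $G$ so that $\psi$ vanishes at the smallest
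  element $\mu_0$ of $\cZ_0$, or at $z=0$ if $\cZ_0$ is empty. Then
  $G$ and $\psi$ are $O(X)$ on $U$. The Bernoulli polynomials satisfy
  $|B_k(x)|\le k!$ on $[0,1]$. So for real $z\in[1,M\cos8\eta]$ the
  Euler--Maclaurin formula and~\eqref{eq:derivatives} give
  \begin{equation}\label{eq:EM}
    \psi(z)-\psi(z-1)=g(z)+O(2^{-K}).
  \end{equation}

  \emph{Proof of (1).} For $\mu\in\alpha+\Z_{\ge1}$ with
  $\mu\le M\cos8\eta$, let $\rho_\mu$ be the value of $\rho$ at $z=\mu$,
  and put
  \begin{equation}
    w_\mu:=y_{\mu-1}-\rho_\mu y_\mu.
  \end{equation}
  By~\eqref{eq:rho} we have $\Im\rho_\mu\ge1$. As the $y_\mu$ are real it
  follows that $|w_\mu|\ge|y_\mu|$, and that $w_\mu\neq0$ by
  Lemma~\ref{lem:rec}. If $\mu+1$ is also in this range
  then~\eqref{eq:rec} gives
  \begin{equation}
    \rho_{\mu+1}w_\mu=(b(\mu)+\delta_\mu)\,w_{\mu+1}
    +\delta_\mu\rho_{\mu+1}y_{\mu+1},
  \end{equation}
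  where $\delta_\mu:=\rho_{\mu+1}(2t\mu-\rho_\mu)-b(\mu)$. Here
  $|\delta_\mu|\le X^22^{-K}$ by~\eqref{eq:riccati} and
  $\rho_{\mu+1}=O(X)$. Moreover $b(\mu)$ is real and
  $b(\mu)\ge\min(1,\gamma^2)X^2-M\gg X^2$. Thus
  $\rho_{\mu+1}w_\mu=b(\mu)w_{\mu+1}(1+O(X2^{-K}))$. Dividing by the
  complex conjugate we find
  \begin{equation}
    \frac{w_{\mu+1}}{\bar w_{\mu+1}}=
    e^{2\pi ig(\mu+1)}\,\frac{w_\mu}{\bar w_\mu}\,
    \big(1+O(X2^{-K})\big),
  \end{equation}
  where $g$ is evaluated at $z=\mu+1$.

  If $\mu\in\cZ_0$ then $w_\mu$ and $w_{\mu_0}$ are real. Multiplying the
  $O(X)$ relations between these two indices, we see that
  $g(\mu_0+1)+\cdots+g(\mu)$ is within $O(X^22^{-K})$ of an integer. The
  claim follows from~\eqref{eq:EM}.

  \emph{Proof of (2) and (3).} On $W$ the functions $\rho(\pm\omega)/X$
  tend uniformly to $h(\pm\omega)$ as $\lambda\to\infty$, and
  $h(-\omega)$ has no zeros there. By Rouch\'e's theorem $\rho$ has a
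  single zero $z=z_0$ in $W$, which is simple, and
  $z_0/X\to s\cos\omega_*$. Let $\xi_0$ be the principal value of
  $\log((z-z_0)/X)$ at $\omega_1$. Then (2) holds by the choice of
  $\omega_1$.

  Near $\xi_0$ we may write
  \begin{equation}\label{eq:local-form}
    g=\frac\xi{2\pi i}+g_1(z),\qquad
    G=\frac{(z-z_0)(\xi-1)}{2\pi i}+G_1(z),
  \end{equation}
  where $g_1=O(1)$ and $G_1=O(X)$ are holomorphic on the disc
  $|z-z_0|<2\e_0X$. These formulas extend $g$ and $G$ to $\cR$, and hence
  they extend $\psi$ by~\eqref{eq:psi}. On $\cR$ we have
  $X^{1/2}<|z-z_0|<\e_0X$. For $1\le k\le K$ the derivative
  $\partial^kg$ is thus a single-valued function of $z$ of size
  $O(k!\,X^{-k/2})=O(2^{-k})$. It follows that $\psi=O(XL)$ on $\cR$.
  By~\eqref{eq:local-form}, adding $2\pi i$ to $\xi$ adds $1$ to $g$ and
  $z-z_0$ to $G$. This proves~\eqref{eq:monodromy}.
\end{proof}

\section{Integer points near analytic arcs}
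\label{sec:counting}

The three lemmas of this section concern arbitrary holomorphic functions.
We keep the large parameter $X$ and $L=\log X$, and put
\begin{equation}
  n:=\lceil30L\rceil,\qquad
  H:=\lceil(n+1)^2X^{4n}\rceil=e^{O(L^2)}.
\end{equation}
Call $Q\in\Z[x,y]$ \emph{admissible} if it is nonzero, has degree at most
$n$ in each variable, and has coefficients of absolute value at most $H$.
An admissible polynomial is bounded by $H^2$ for $|x|,|y|\le X^2$.

\subsection{The auxiliary polynomial}

We interpolate by the Thue--Siegel method, following Wilkie
\cite{wilkie}. Habegger \cite{habegger} used it for points lying near a
set, and Binyamini \cite[\S6.1]{foliations} gave a holomorphic version
with polylogarithmic degrees. We need only the following simple case.

\begin{Lem}\label{lem:siegel}
  Let $f_1,f_2$ be holomorphic on the unit disc and bounded by $X^2$.
  There is an admissible $Q$ with the following property. If
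  $|\zeta|\le1/10$, and $f_1(\zeta)$ and $f_2(\zeta)$ are within
  $\delta\le e^{-L^3}$ of integers, then
  \begin{equation}
    |Q(f_1(\zeta),f_2(\zeta))|\le e^{O(L^2)}\delta.
  \end{equation}
\end{Lem}
\begin{proof}
  Put $J:=\lfloor(n+1)^2/6\rfloor$. There are $(H+1)^{(n+1)^2}>H^{6J}$
  polynomials $Q$ of degree at most $n$ in each variable with
  coefficients in $\{0,\ldots,H\}$. For each of them, the Taylor
  coefficients of $Q(f_1,f_2)$ at the origin lie in the disc of radius
  $H^2$. This disc is covered by $64H^4\le H^6$ squares of side $1/4$. By
  the pigeonhole principle, the difference of two of our polynomials is
  an admissible $Q$ for which the first $J$ Taylor coefficients have
  absolute value at most $\sqrt2/4$. For $|\zeta|\le1/10$ we get
  \begin{equation}
    |Q(f_1(\zeta),f_2(\zeta))|\le
    \frac{10}9\Big(\frac{\sqrt2}4+H^210^{-J}\Big)<\frac12,
  \end{equation}
  because $\log H^2\sim240L^2$ while $J\log10\sim150\log10\cdot L^2$.

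  Moving the two arguments to the nearby integers changes the value of
  $Q$ by at most $e^{O(L^2)}\delta<1/2$. The new value is an integer of
  absolute value less than one, so it is zero. The claim follows.
\end{proof}

\subsection{Small values}

A function that is very small at many separated points is small
throughout a disc.

\begin{Lem}\label{lem:schwarz}
  Let $f$ be holomorphic on the unit disc with $|f|\le1$. Suppose that
  $|f|\le\delta$ at $\nu$ points of the disc $|\zeta|\le1/10$, whose
  mutual distances are at least $X^{-2}$. Then
  \begin{equation}
    \max_{|\zeta|\le1/10}|f(\zeta)|\le2\cdot4^{-\nu}+\nu X^{2\nu}\delta.
  \end{equation}
\end{Lem}
\begin{proof}
  Let $P$ be the monic polynomial of degree $\nu$ vanishing at these
  points, and let $|\zeta|\le1/10$. The Lagrange interpolation polynomial
  of $f$ is bounded at $\zeta$ by $\nu X^{2\nu}\delta$. Its difference
  from $f(\zeta)$ is, up to sign,
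  \begin{equation}
    \frac1{2\pi i}\oint_{|w|=r}\frac{P(\zeta)}{P(w)}\,
    \frac{f(w)}{w-\zeta}\,dw.
  \end{equation}
  Letting $r\to1$ we bound this by $\frac{10}9(2/9)^\nu$.
\end{proof}

We will also need to move lower bounds along paths.

\begin{Lem}\label{lem:chain}
  Let $p,q\in\C$ be joined by a path of length at most $kr$, where $k$ is
  a positive integer. Let $f$ be holomorphic with $|f|\le1$ on the
  $4r$-neighborhood of the path. Then
  \begin{equation}
    \max_{|w-q|\le r}|f(w)|\ge|f(p)|^{2^k}.
  \end{equation}
\end{Lem}
\begin{proof}
  Let $a,a'$ be points of the path with $|a-a'|\le r$. By the three
  circles theorem,
  \begin{equation}
    \max_{|w-a|\le r}|f|\ge\max_{|w-a|\le2r}|f|^2
    \ge\max_{|w-a'|\le r}|f|^2.
  \end{equation}
  Apply this $k$ times.
\end{proof}

\section{Proof of Theorem~\ref{thm:polylog}}
\label{sec:proof}

\subsection{Zeros near and beyond the turning point}

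We first bound the number of zeros that are not covered by
Proposition~\ref{prop:phase}.

\begin{Lem}\label{lem:turning}
  We have $\#(\cZ\setminus\cZ_0)=O(K)$.
\end{Lem}
\begin{proof}
  By~\eqref{eq:st} and~\eqref{eq:cj},
  \begin{equation}
    c(j)-\frac14=\frac1{4\gamma^2}\Big(\frac{M^2}{j(j+1)}-1\Big).
  \end{equation}
  In particular $c(j)\le1/4$ for $j\ge M$. By Lemmas~\ref{lem:block}
  and~\ref{lem:sturm}, at most one element of $\cZ$ exceeds $M$.

  The interval $[M\cos8\eta,M]$ has length $O(X\eta^2)$, and on it
  $c(j)=1/4+O(\eta^2)$. If $\mu<\mu'$ are elements of $\cZ$ in this
  interval then the same two lemmas give
  \begin{equation}
    \cos\frac\pi{\mu'-\mu}\ge1-O(\eta^2),
  \end{equation}
  so $\mu'-\mu\gg1/\eta$. The interval thus contains $O(1+X\eta^3)=O(K)$
  elements of $\cZ$. The only other possible element of
  $\cZ\setminus\cZ_0$ is $\alpha$.
\end{proof}

\subsection{A lower bound from monodromy}

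Put $\e_1:=\min(1/4,\beta/8)$. Then $U$ contains the annulus
$2\eta<|\omega|\le4\e_1$. It also contains the disc $|\omega-x|<\e_1x$
for every $x\in[8\eta,\pi/2]$.

\begin{Prop}\label{prop:lower}
  There is a constant $C$ with the following property. Let $Q$ be
  admissible and put $f:=H^{-2}Q(z-\alpha,\psi)$. Then $|f|\le1$ on $U$,
  and for every $x\in[8\eta,\pi/2]$,
  \begin{equation}
    \max_{|\omega-x|\le\e_1x/10}|f(\omega)|\ge e^{-CL^4}.
  \end{equation}
\end{Prop}
\begin{proof}
  By Proposition~\ref{prop:phase} the function $f$ also continues to
  $\cR$, and $|f|\le1$ on both $U$ and $\cR$. We find a point of $\cR$
  where $f$ is not too small, and then move towards $x$.

  \emph{Step 1: differences over the branches.} Let $e\le n$ be the
  degree of $Q$ in its second variable, and let $Q_e$ be the
  corresponding coefficient. By~\eqref{eq:monodromy},
  \begin{equation}
    H^2\sum_{k=0}^e(-1)^{e-k}\binom ek f(\xi+2\pi ik)
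    =e!\,Q_e(z-\alpha)\,\big(z-z_0+\tfrac12\big)^e.
  \end{equation}
  The right hand side is a polynomial in $z$ whose leading coefficient is
  a nonzero integer. Its absolute value is therefore at least one
  somewhere on the circle $|z-z_0|=X^{3/4}$. Hence there is a point
  $\xi_1$ with
  \begin{equation}
    \Re\xi_1=-L/4,\qquad 0\le\Im\xi_1\le2\pi(n+1)<195L,
  \end{equation}
  such that $|f(\xi_1)|\ge2^{-n}H^{-2}=e^{-O(L^2)}$.

  \emph{Step 2: returning to $U$.} Apply Lemma~\ref{lem:chain} with
  $r=L/25$ to the segment from $\xi_1$ to $\xi_0-L/5$. This gives a point
  $\xi_2$ within $L/25$ of $\xi_0-L/5$ with
  $|f(\xi_2)|\ge e^{-O(L^2)}$.

  The disc of radius $L/5+1$ around $\xi_0-L/5$ lies in $\cR$. Rescale it
  to the unit disc, and let $p,q$ be the images of $\xi_0,\xi_2$. Then
  $1-|p|=1/(L/5+1)$ and $|q|\le1/5$. The automorphism
  $\Phi(w):=(w-p)/(1-\bar pw)$ of the unit disc satisfies
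  \begin{equation}
    1-|\Phi(q)|^2=\frac{(1-|p|^2)(1-|q|^2)}{|1-\bar pq|^2},
  \end{equation}
  and this quantity has exact order $1/L$. For $\delta\le1/2$ the set
  $\{|\Phi|\le\delta\}$ corresponds to points within $4\delta$ of
  $\xi_0$. Fix a small constant $\delta$ such that these points in turn
  correspond, under Proposition~\ref{prop:phase}(2), to points of a fixed
  closed disc $\Delta_1$ around $\omega_1$ contained in
  \begin{equation}
    U_0:=\{|\Re\omega|<2,\ \ |\Im\omega|<\beta',\ \ |\omega|>\e_1/2\}
    \subset U.
  \end{equation}
  The three circles theorem in the coordinate $\Phi$ gives
  \begin{equation}
    \log|f(\xi_2)|\le
    \frac{\log|\Phi(q)|}{\log\delta}\,\log\max_{|\Phi|\le\delta}|f|.
  \end{equation}
  The first factor on the right is $\gg1/L$. Hence
  $\max_{\Delta_1}|f|\ge e^{-O(L^3)}$.

  \emph{Step 3: reaching $x$.} The domain $U_0$ is connected and does not
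  depend on $\lambda$. Applying Lemma~\ref{lem:chain} inside it, with
  constant $r$ and $k$, we obtain
  \begin{equation}\label{eq:bulk}
    \max_{|\omega-x|\le\e_1x/10}|f|\ge e^{-O(L^3)}
    \qquad\text{for }\e_1\le x\le\pi/2.
  \end{equation}

  Now let $8\eta\le x<\e_1$. By~\eqref{eq:bulk} at the point $3\e_1/2$,
  there is $\omega_2$ with $\e_1\le|\omega_2|\le2\e_1$ and
  $|f(\omega_2)|\ge e^{-O(L^3)}$. Since $f$ is single-valued on $U$, the
  three circles theorem applies to the annulus $x\le|\omega|\le4\e_1$ and
  gives
  \begin{equation}
    \log|f(\omega_2)|\le
    \frac{\log(4\e_1/|\omega_2|)}{\log(4\e_1/x)}\,
    \log\max_{|\omega|=x}|f|.
  \end{equation}
  The first factor on the right is at least $(\log2)/L$. So
  $|f|\ge e^{-O(L^4)}$ at some point of the circle $|\omega|=x$. A last
  application of Lemma~\ref{lem:chain}, along this circle and with
  $r=\e_1x/10$, proves the claim.
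\end{proof}

\subsection{Finishing the proof}
\label{sec:finish}

The constant $C$ of Proposition~\ref{prop:lower} does not depend on $K$.
We may therefore set
\begin{equation}
  K:=\lceil4CL^5\rceil,\qquad \nu:=\lceil CL^4\rceil+1.
\end{equation}
In the coordinate $\omega$ the set $\cZ_0$ lies in $[8\eta,\pi/2]$. This
interval is covered by $O(L)$ intervals of the form
\begin{equation}
  I_x:=\{\omega\in\R : |\omega-x|\le\e_1x/10\},\qquad x\in[8\eta,\pi/2].
\end{equation}
We claim that each $I_x$ contains fewer than $\nu$ points of $\cZ_0$.

Suppose that $I_x$ contains $\nu$ such points, and use the coordinate
$\zeta:=(\omega-x)/(\e_1x)$. The points are at least $1/M$ apart in
$\omega$, hence at least $X^{-2}$ apart in $\zeta$. Apply
Lemma~\ref{lem:siegel} to $f_1=z-\alpha$ and $f_2=\psi$ on the disc
$|\zeta|<1$. At each of our points $f_1$ is an integer, and $f_2$ is
within $X^32^{-K}$ of an integer by Proposition~\ref{prop:phase}. The
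function $f=H^{-2}Q(z-\alpha,\psi)$ is therefore bounded by
$e^{O(L^2)}2^{-K}$ at all of them.

Proposition~\ref{prop:lower} and Lemma~\ref{lem:schwarz} now give
\begin{equation}
  e^{-CL^4}\le2\cdot4^{-\nu}+\nu X^{2\nu}e^{O(L^2)}2^{-K}
  \le\tfrac12e^{-CL^4}+e^{(2-4\log2)CL^5+O(L^2)}.
\end{equation}
Since $4\log2>2$, this is false for large $\lambda$, and the claim is
proved.

It follows that $\#\cZ_0=O(L\nu)=O(L^5)$. Together with
Lemma~\ref{lem:turning} this gives $N(\lambda)=O(\log^5\lambda)$ for
large $\lambda$. The remaining eigenvalues are finite in number and are
absorbed into the constant. \qed

\end{document}
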